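# Stable patched patterns with prescribed frequency ratios and extensively chaotic interfaces in arrays of nonlocally coupled excitable units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patched patterns were found numerically by Franović and Eydam in rings of identical excitable FitzHugh–Nagumo units, with the two types of patches locked at frequency ratio two. We prove that the same model has exponentially stable patched patterns with every rational ratio strictly between $1$ and $(2\sqrt3\pi+23)/(2\sqrt3\pi-5)\approx5.76$. They exist for every relative coupling range and on open sets of parameters, both for all large system sizes and in the continuum limit. For ratio two, we construct chaotic invariant sets on which the interface units switch between the patches along independent, freely prescribed itineraries. Every intermediate frequency profile occurs. The entropy and the number of positive Lyapunov exponents grow linearly with system size, and the maximal exponent stays between positive constants.

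> A ring of identical excitable units can divide into domains that fire at different rates, separated by units that alternate irregularly between the two rhythms. Simulations cannot decide whether such states last forever or survive in arbitrarily large rings. Here we identify a regime in which these questions can be settled. Two groups compete for each spike, and their firing rates are inversely proportional to the areas of their spikes. A weak attraction holds each group together. A unit near the threshold for joining a spike can be steered to either group, which makes the interfaces chaotic.

## I. Introduction

Coherence–incoherence patterns of coupled oscillators have a well-developed continuum theory [1]. Finite systems are more delicate. For instance, the positive Lyapunov exponents of classical chimeras decay with system size [2]. Rigorous finite-size results include weak chimeras in suitably constructed networks of phase oscillators [3] and small-amplitude chaos in diffusively coupled stable systems [4].

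For excitable units, the evidence is mostly numerical or semi-analytical. It covers bumps of active rotators [5] and periodic states of theta-neuron fields [6]. For FitzHugh–Nagumo units, Ref. [7] used numerical continuation to obtain two-cluster states with 1:1, 1:2 and 2:3 locking under global coupling, and related them to solitary states. Franović and Eydam [8] then described *patched patterns*, whose contiguous domains are locked at ratio two. Their simulations revealed chaotic interfaces with intermediate frequencies and a maximal Lyapunov exponent that does not decay with size. They proposed seeking models in which these states admit a rigorous continuum analysis. To our knowledge, no existence or stability proof has been given.

Here we carry out such an analysis for their own model [8, 9],

$$
\begin{aligned}
\varepsilon\dot u_k&=f(u_k)-v_k+\frac{\kappa}{2R}\sum_{l=k-R}^{k+R}\big[\cos\varphi\,(u_l-u_k)+\sin\varphi\,(v_l-v_k)\big],\\
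\dot v_k&=u_k+a+\frac{\kappa}{2R}\sum_{l=k-R}^{k+R}\big[-\sin\varphi\,(u_l-u_k)+\cos\varphi\,(v_l-v_k)\big],
\end{aligned}\tag{1}
$$

where $f(u)=u-u^3/3$, indices are taken modulo $N$, and $a>1$ makes the units excitable. Let $K$ be the average over the $2R+1$ sites centered at $k$, and set

$$
\tilde\kappa=\kappa\frac{2R+1}{2R},\quad b=-\tilde\kappa\sin\varphi,\quad\gamma=\tilde\kappa\cos\varphi,\quad\Lambda=I-K,\quad L=I-b\Lambda .
$$

Then (1) reads

$$
\varepsilon\dot u=f(u)-\gamma\Lambda u-Lv,\qquad \dot v=a+Lu-\gamma\Lambda v. \tag{2}
$$

The continuum limit is (2) in $L^\infty(\mathbb R/\mathbb Z)$, with $\tilde\kappa=\kappa$ and $K$ the average over an arc of half-length $r$. We work near $(\varepsilon,a,\kappa,\varphi)=(0,1,1,3\pi/2)$, which differs from the regime simulated in Ref. [8].

Several ingredients are classical. Groups of relaxation units can take turns firing under global inhibition [10], and attraction synchronizes their jumps by fast threshold modulation [11]. Our reduced map is a contracting rotation of Nagumo–Sato type [12]. The cluster reduction and probe units appear in Ref. [7]. Orbits that linger on an unstable branch underlie Levi's horseshoe [13], and we handle such orbits with covering relations [14].

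Section II proves the existence and stability of periodic patched patterns. Section III constructs the chaotic interfaces. Section IV compares the results with the numerical findings and states what remains open.

## II. Patched patterns

A *spike* is a passage of $u_k$ from $-1$ to $3/2$. Divide the ring into sets $G_1$ and $G_2$, which carry the two types of patches, and a possibly empty interface set $J$. We call $G_1\cup G_2$ the *bulk*. Given weights $m_1=m$ and $m_2=1-m$, the partition is *$\eta$-balanced* if

$$
\|K\mathbf 1_{G_i}-m_i\|_\infty\le\eta,\qquad i=1,2. \tag{3}
$$

For example, take $n$ equally spaced pairs of patches of relative widths $m_1/n$ and $m_2/n$, and let $r=(2R+1)/2N$. The left side of (3) is then at most

$$
\frac{\operatorname{dist}(2rn,\mathbb Z)}{2rn}+O\!\left(\frac{n}{rN}\right).
$$

Thus, for large $N$, every range admits all sufficiently large wavenumbers $n$, as well as any $n$ with $2rn$ close to a positive integer. Assigning $\theta N$ sites at the patch boundaries to $J$ adds at most $\theta/2r$.

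**Theorem 1.** *Fix $r_0\in(0,1/2)$ and coprime positive integers $p,q$ with*

$$
1<\frac pq<\rho_*:=\frac{2\sqrt3\,\pi+23}{2\sqrt3\,\pi-5}.
$$

*There are $m\in(1/2,2/3)$, $\eta>0$, $N_0$ and a nonempty open set of parameters $(\varepsilon,a,\kappa,\varphi)$, with $\varepsilon>0$ and $a>1$, such that the following holds. For all $N\ge N_0$, all $r_0N\le R<N/2$ and every $\eta$-balanced partition with $J=\emptyset$, system (1) has an exponentially stable periodic orbit on which each unit of $G_1$ fires $p$ spikes per period and each unit of $G_2$ fires $q$.*

*The convergence rate and the radius of the basin in the maximum norm are bounded below independently of $N$. The same statement holds in the continuum limit for $r_0\le r\le1/2$.*

Throughout, $b=1-\sqrt D$. We first choose $D$ small, then $\gamma$ and $a-1$ small in $(0,D^2)$, then $\varepsilon$, and finally $\eta$.

### A. Competition between two groups

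Suppose first that both groups are synchronous and that $K$ is replaced by the mean $\bar z=m_1z_1+m_2z_2$. In the variables $w_i=\sqrt D\,v_i+b\bar v$, with $W=\bar w=\bar v$, Eq. (2) becomes

$$
\begin{aligned}
\varepsilon\dot u_i&=f(u_i)+\gamma(\bar u-u_i)-w_i,\\
\dot w_i&=a+Du_i+(1-D)\bar u+\gamma(W-w_i).
\end{aligned}\tag{4}
$$

Setting $x=(w_2-w_1)/D$ gives

$$
\dot W=a+\bar u,\qquad \dot x=u_2-u_1-\gamma x.
$$

Consider the singular limit $\varepsilon=\gamma=0$, $a=1$. Each group lies on the left branch $u_-(w)\le-1$ or the right branch $u_+(w)\ge1$ of $f(u)=w$. It jumps from $-1$ to $2$ at $w=-2/3$, and from $1$ to $-2$ at $w=2/3$.

Let $\Sigma^-$ be the section $W=f(-6/5)$ with both groups on the left branch. We call a return to $\Sigma^-$ an *event*. For $m>1/3$, define the spike area

$$
S(m)=\int_{-2/3}^{2/3}\frac{u_+(w)-u_-(w)}{1+m\,u_+(w)+(1-m)\,u_-(w)}\,dw. \tag{5}
$$

**Lemma 1.** *Let $m$ and $x$ range over compact subsets of $(1/3,2/3)$ and $\mathbb R\setminus\{0\}$. For small $D$, only group 1 fires in the next event if $x>0$, and only group 2 if $x<0$. The return map $F$ on $\Sigma^-$ satisfies $0<F'<1$ and, uniformly as $D\to0$,*

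$$
F(x)\to\begin{cases}x-S(m_1),&x>0,\\ x+S(m_2),&x<0.\end{cases}\tag{6}
$$

*Proof.* Let $i$ be the group with the smaller initial $w$, and $j$ the other. Put

$$
y=\frac{w_j-w_i}{D},\qquad z=w_i+\frac23,\qquad h_{i,j}=u_{i,j}+1,\qquad \mu=D+(1-D)m_i.
$$

Then

$$
\dot z=\mu h_i+(1-\mu)h_j,\qquad \frac{dy}{dz}=\Phi:=\frac{h_j-h_i}{\mu h_i+(1-\mu)h_j}.
$$

We write $\asymp$ for two-sided bounds with constants independent of $D$.

*Approach to the left fold.* While $y\asymp1$, we have $-h_i\asymp\sqrt z$ and $-h_j\asymp-\dot z\asymp\sqrt{z+D}$. Hence

$$
0\le\Phi\le\frac{CD}{z+D},\qquad
\partial_y\Phi=\frac{Dh_i}{(1-u_j^2)\,\dot z^2}\asymp\frac{D\sqrt z}{(z+D)^{3/2}}.
$$

As $z$ decreases to zero, $y$ changes by only $O(D\ln(1/D))$. Group $i$ therefore reaches the fold first, with $\dot z<0$. The derivative of this transition with respect to $y$ is

$$
\exp\Big(-\int\partial_y\Phi\,dz\Big)\le e^{-cD\ln(1/D)}.
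$$

*Spike.* After the jump, $h_i\ge2$ and $h_j\ge-1-O(D)$. Both $w_i$ and $w_j$ increase at rates of at least $3m_i-1-O(D)>0$. Thus group $j$ stays on the left branch, with $w_j+2/3\asymp z+D$, while group $i$ reaches the right fold. By dominated convergence, $y$ changes by $-S(m_i)+o(1)$. Since $\partial_y\Phi=O(D/\sqrt{z+D})$, the derivative of this transition is $1+O(D)$.

*Recovery.* Until the return to $\Sigma^-$, both groups are on the left branch away from the fold, so $\Phi$ and $\partial_y\Phi$ are $O(D)$.

The value of $z$ on $\Sigma^-$ depends on $y$ at order $D$, which contributes factors $1+O(D^2)$. The logarithmic contraction dominates all the other factors. ∎

The function $S$ is strictly decreasing, and its relevant values are explicit. Substitute $w=\frac23\sin3\vartheta$ and $u_\pm=-\sin\vartheta\pm\sqrt3\,C$, where $C=\cos\vartheta$. Symmetrizing in $\vartheta$ gives

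$$
S(m)=4\sqrt3\int_{-\pi/6}^{\pi/6}\frac{C^2(4C^2-3)\,A}{A^2-\sin^2\vartheta}\,d\vartheta,\qquad A=1+\sqrt3(2m-1)C.
$$

The integrand equals $4C^2-3$ at $m=\frac12$, and $3C(C\mp\frac{\sqrt3}2)(1\pm\frac{C}{\sqrt3})$ at $m=\frac12\pm\frac16$. Therefore

$$
S(\tfrac13)=\sqrt3\pi+\tfrac{23}2,\qquad S(\tfrac12)=12-\tfrac{4\pi}{\sqrt3},\qquad S(\tfrac23)=\sqrt3\pi-\tfrac52. \tag{7}
$$

So $S(1-m)/S(m)$ increases from $1$ to $\rho_*$ on $(1/2,2/3)$. There are unique $m_0$ and $\ell$ with $S(m_0)=q\ell$ and $S(1-m_0)=p\ell$.

At $m=m_0$, the limiting map (6) acts on $(-q\ell,p\ell)$ as rotation by $p\ell$ modulo $(p+q)\ell$. The orbit of $x_0=-\ell/2$ visits every odd multiple of $\ell/2$ in this interval. It avoids zero and has $p$ positive and $q$ negative points. For $m$ near $m_0$,

$$
F^{p+q}(x_0)-x_0\to qS(1-m)-pS(m)\qquad(D\to0),
$$

and the limit changes sign at $m_0$. For each small $D$ we can thus fix $m=m_0+o(1)$ so that $x_0$ is periodic. By Lemma 1, its multiplier lies in $(0,1)$.

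We now use the classical theorem on multidimensional relaxation cycles [15].

> Suppose a singular cycle of a smooth slow–fast system consists of finitely many normally attracting slow arcs joined by fast orbits. Suppose each arc ends at a generic fold: the fast Jacobian has a simple zero eigenvalue and is otherwise stable, the quadratic coefficient is nonzero, and the slow velocity is transverse to the projected fold. If the multipliers of the singular return map lie inside the unit circle, then for small $\varepsilon$ there is a periodic orbit whose nontrivial multipliers lie inside the unit circle. As $\varepsilon\to0$, it converges to the singular cycle and follows the reduced flow between the jumps.

Our cycle satisfies these hypotheses. At each jump, $f''(u_i)\ne0$, $f'(u_j)<0$ and $\dot w_i\neq0$, and the landing point is a hyperbolic sink of the fast system.

The hypotheses persist for small $\gamma>0$ and $a-1>0$. Indeed, the critical manifold is a graph over $(u_1,u_2)$, and the fast Jacobian is

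$$
H(u)=\begin{pmatrix}f'(u_1)-\gamma m_2&\gamma m_2\\ \gamma m_1&f'(u_2)-\gamma m_1\end{pmatrix}.
$$

After a time change, the reduced flow is the smooth field $\operatorname{adj}(H)\,\dot w$, which crosses $\det H=0$ transversally. The singular return map therefore depends smoothly on $\gamma$ and $a$.

We obtain a stable periodic orbit $\Gamma$ of (4), with $a>1$ and $\gamma>0$.

To count spikes, let $\Sigma^+$ be the upward crossing of $W=0$. It divides each event into a *rise* and a *fall*. A unit whose $w$ is close to $W$ cannot cross $u=1$ downward during a rise, because $f(1)-W\ge2/3$. It cannot cross $u=-1$ upward during a fall, because $W\ge f(-6/5)>f(-1)$. This gives a rule that survives small perturbations.

**Counting rule.** A unit with $u<-1$ at $\Sigma^-$ fires exactly once in the next event if $u>3/2$ at $\Sigma^+$, and does not fire if $u<-1$ there.

In particular, the two groups fire $p$ and $q$ times per period of $\Gamma$.

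### B. Stability of the patches

We embed $\Gamma$ in an array close to (2). Let $\Pi$ replace a vector by its mean on each $G_i$ and by zero on $J$. Let $Q$ be the orthogonal projection onto the space $\mathcal T$ of vectors that vanish on $J$ and sum to zero over each $G_i$. Then $I=\Pi+Q+I_J$, where $I_J$ is multiplication by $\mathbf 1_J$.

Let $Pz$ be the constant vector obtained by averaging the two group means of $z$ with weights $m_1,m_2$. The *reference array* is (2) with $K$ replaced by

$$
K_*=P+(I-\Pi)KQ.
$$

By (3),

$$
K-K_*=(K\Pi-P)+KI_J+\Pi KQ=O(\eta) \tag{8}
$$

in the operator maximum norm. For the last term, note that the mean of $KQz$ over $G_i$ equals $|G_i|^{-1}\sum_k(K\mathbf 1_{G_i}-m_i)_k(Qz)_k$.

In the reference array, the bulk evolves independently of $J$ and has $\Gamma$ as an exact solution.

**Lemma 2.** *For small $\varepsilon$ and $\eta$, linear perturbations of $\Gamma$ in the reference bulk decay exponentially in the maximum norm, apart from a phase shift. The constants do not depend on $N$, $R$ or the partition.*

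*Proof.* The linearization preserves both $\mathcal T$ and the vectors that are constant on each group. On the latter it is the linearization of (4), which is stable. It remains to treat $\mathcal T$. We use the inner product normalized by $1/N$.

The eigenvalues of $K$ on vectors of zero sum are

$$
\frac{\sin((2R+1)\pi n/N)}{(2R+1)\sin(\pi n/N)},\qquad 1\le n\le N/2.
$$

They are at most $1-g$ for some $g=g(r_0)\in(0,1)$. Hence $\Lambda\ge g$ on such vectors.

Let $\lambda(u)$ be the largest eigenvalue of $H(u)$. Since $\gamma>0$, its eigenvector $(\psi_1,\psi_2)$ is positive. Normalize it by $\max\psi_i=1$. On the compact set $|u_i|\le3$, we have $\psi_i\ge\psi_0>0$, with $\psi_0$ independent of $\varepsilon$.

Extend $u$ and $\psi$ to the ring, using index 1 on $G_1\cup J$ and index 2 on $G_2$. Set $\mathcal H=\operatorname{diag}f'(u)-\gamma\Lambda$. By (3), $\|\mathcal H\psi-\lambda\psi\|_\infty\le\gamma\eta$. For $U\in\mathcal T$, the vector $\chi=U/\psi$ has zero sum. Since $\mathcal H$ is symmetric,

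$$
\begin{aligned}
\langle U,\mathcal HU\rangle&=\frac1N\sum_k\chi_k^2\psi_k(\mathcal H\psi)_k-\frac{\gamma}{2N}\sum_{k,l}K_{kl}\psi_k\psi_l(\chi_k-\chi_l)^2\\
&\le\big(\lambda+\gamma\eta/\psi_0-\gamma g\psi_0^2\big)\|U\|^2 .
\end{aligned}\tag{9}
$$

Take $\eta\le g\psi_0^3/2$ and $c=\gamma g\psi_0^2/4$. The right side is at most $-c\|U\|^2$ whenever $\lambda\le c$.

On the slow arcs, including the folds, $\lambda\le0$. The condition $\lambda\le c$ can therefore fail only near compact parts of the fast orbits, which contain no equilibria of the fast system. These are crossed in *short intervals* of length $O(\varepsilon)$. They are separated by *long intervals* of length at least some fixed $\tau>0$.

A perturbation $(U,V)\in\mathcal T\times\mathcal T$ obeys

$$
\varepsilon\dot U=Q\mathcal HU-QLV,\qquad \dot V=QLU-\gamma Q\Lambda V.
$$

For $E=\varepsilon\|U\|^2+\|V\|^2$, the cross terms cancel:

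$$
\dot E=2\langle U,\mathcal HU\rangle-2\gamma\langle V,\Lambda V\rangle.
$$

On a long interval starting with energy $E_0$, we get

$$
\dot E\le-2\gamma gE,\qquad \varepsilon\frac{d}{dt}\|U\|\le-c\|U\|+C\|V\|.
$$

At its end, $\|U\|\le(\varepsilon^{-1/2}e^{-c\tau/\varepsilon}+C/c)\sqrt{E_0}=O(\sqrt{E_0})$. Gronwall's inequality preserves a bound of this form over the next short interval, so $E$ grows there by only $O(\varepsilon)E_0$. The combined factor is at most $e^{-2\gamma g\tau}+O(\varepsilon)<1$. This proves decay in the mean square, uniformly in $N$.

Finally, each component with $k\in G_i$ solves

$$
\varepsilon\dot U_k=(f'(u_i)-\gamma)U_k-\sqrt D\,V_k,\qquad \dot V_k=\sqrt D\,U_k-\gamma V_k, \tag{10}
$$

up to forcing terms linear in $(QKU)_k$ and $(QKV)_k$. These terms decay exponentially, since $\|QKz\|_\infty\le2(2r_0)^{-1/2}\|z\|$. The diagonal entries of $H$ do not exceed $\lambda$, so on the slow arcs

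$$
f'(u_i)-\gamma\le-\gamma m_i<0. \tag{11}
$$

The same energy argument therefore applies to (10). Variation of constants gives decay in the maximum norm. ∎

### C. Persistence in the original array

Place a section $Pv=\text{const}$ at each crossing of $\Sigma^\pm$ by $\Gamma$. Let $M_s$ be the linearized transition map of the reference bulk from section $s$ to section $s+1$. By Lemma 2, for some $\zeta<1$ the norms

$$
|z|_s=\sum_{n\ge0}\zeta^{-n}\|M_{s+n-1}\cdots M_sz\|_\infty
$$

are equivalent to the maximum norm uniformly in $N$. They satisfy $|M_sz|_{s+1}\le\zeta|z|_s$.

On bounded sets, the vector field and its derivatives have maximum-norm bounds independent of $N$. The crossing speeds are also independent of $N$. Hence, for every sufficiently small $\varrho$, independent of $N$, the nonlinear transition maps send each ball of radius $\varrho$ strictly inside the next and are contractions.

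Both properties survive a perturbation of the vector field that is small in $C^1$. By (8), this permits replacing $K_*$ by $K$ once $\eta$ is small. It also permits small changes of $(\varepsilon,a,\kappa,\varphi)$, and the difference $\tilde\kappa-\kappa=O(1/N)$.

For $J=\emptyset$, the contraction principle gives the stable periodic orbit, and the counting rule gives its spike numbers. In the continuum, sums become integrals, the eigenvalues of $K$ become $\sin(2\pi rn)/(2\pi rn)$, and the estimates are unchanged. This proves Theorem 1. ∎

## III. Emergence of chaotic interfaces

We now take $p:q=2:1$ and $J\neq\emptyset$. A *cycle* consists of three events: group 2 fires once, and then group 1 fires twice. The successive values of $x$ on $\Sigma^-$ are close to

$$
-\ell/2,\qquad 3\ell/2,\qquad \ell/2,\qquad -\ell/2.
$$

By (7), $2.9<\ell<4.8$.

**Theorem 2.** *For $p:q=2:1$, the parameters and $\eta$ in Theorem 1 can be chosen so that every $\eta$-balanced partition with $J\ne\emptyset$ has the following properties.*

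*(a) The return map over one cycle has a compact trapping region in which every unit of $G_1$ fires twice per cycle and every unit of $G_2$ fires once.*

*(b) This region contains a compact invariant set $\Omega$ that is semiconjugate to the full shift on $\{1,2\}^J$. On an orbit with itinerary $(\sigma_{k,n})$, unit $k\in J$ fires twice in cycle $n$ if $\sigma_{k,n}=\sigma_{k,n+1}=1$, and once otherwise. Thus the frequencies of the interface units, relative to $G_2$, can be prescribed independently in $[1,2]$.*

*(c) The flow through $\Omega$ has an ergodic invariant measure with entropy at least $c|J|$, at least $c|J|$ positive Lyapunov exponents, and*

$$
c\,|J|/N\le\lambda_{\max}\le C.
$$

*The constants $c,C>0$ do not depend on $N$, $R$ or the partition.*

The interfaces may occupy a fixed small fraction of the ring. In that case (c) gives extensive chaos and a maximal exponent bounded away from zero.

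### A. Switching of a single unit

When the reference bulk moves along $\Gamma$, each unit of $J$ is a *probe*. With $w=\sqrt D\,v+b\bar v$, it satisfies

$$
\varepsilon\dot u=f(u)+\gamma(\bar u-u)-w,\qquad \dot w=a+Du+(1-D)\bar u+\gamma(W-w). \tag{12}
$$

Its offsets from the groups, $\xi_j=(w-w_j)/D$, obey

$$
\dot\xi_j=u-u_j-\gamma\xi_j,\qquad \xi_1=\xi_2+x. \tag{13}
$$

Put $\alpha=1/100$ and $\beta=\gamma$. At each crossing of $\Sigma^\pm$, define the *windows*

$$
[j;c_1,c_2]=\{(u,w):c_1\le\xi_j\le c_2,\ |u-u_j|\le\alpha\}.
$$

The *sides* of a window are its edges $\xi_j=c_1$ and $\xi_j=c_2$. Its *strip* is the set $c_1\le\xi_j\le c_2$.

We write $B\Rightarrow B'$ if the flow over a rise or a fall has two properties:

1. The sides of $B$ are sent strictly to opposite sides of the strip of $B'$.
2. Every point of $B$ that is sent into this strip satisfies the $u$-inequality of $B'$ strictly.

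By compactness, both properties persist under uniformly small perturbations of the transition map.

**Lemma 3.** *With the parameters chosen in the order stated in Sec. II, the following relations hold.*

*(R) During a rise in which group $i$ fires, $[i;\beta,\alpha]\Rightarrow[i;-\alpha,-\beta]$.*

*(F) During the following fall, $[i;-\alpha,-\beta]\Rightarrow B'$ for every window $B'$ whose $\xi_i$-range lies in $[\beta,5/2]$.*

*(S) During a rise or fall in which group $j$ is silent, for $1\le n\le7$,*

$$
[j;\beta,(n+1)\alpha]\Rightarrow[j;\beta,n\alpha],\qquad Z^j_{n+1}\Rightarrow Z^j_n,
$$

*where $Z^j_n=[j;\ell/2-n\alpha,\ell/2+n\alpha]$. On $\Sigma^-$, the target may be replaced by any window whose strip is contained in the target's strip.*

*Proof.* Here $o(1)$ denotes an error that our successive parameter choices make arbitrarily small, uniformly over the window. Over an event, $|u|\le3$, so (13) gives $\xi_j=O(1)$ and $w=W+O(D)$.

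We use two consequences of the scalar fast equation. First, a probe starting near group $i$ follows the same branch until $W$ is close to the fold value. The remaining time before the group jumps is small, by the velocity estimates in Lemma 1. Hence $\xi_i$ changes by $o(1)$ before that jump. Second, after the initial layer,

$$
u_-(W)-o(1)\le u\le u_+(W)+o(1) \tag{14}
$$

whenever $W$ lies between the fold values.

*The rise.* Since $\dot W\le2+o(1)$, it takes time at least $1/6-o(1)$ for $W$ to increase from the fold value to $-1/3$. During this time, $u_i\ge\sqrt3-o(1)$.

If $u\le1$ throughout this interval, $\xi_i$ falls by at least $(\sqrt3-1)/6-o(1)>0.12$. By (14), it regains only $o(1)$, so it ends below $-\alpha$. Otherwise $u$ exceeds $1$. The probe then moves to the right branch, stays there, and ends with $|u-u_i|=o(1)$. This proves property 2.

On the side $\xi_i=\alpha$, we have $w-w_i\ge D\alpha/2\gg\gamma$ up to the group's jump, and $w$ increases afterwards. The probe stays on the left branch and therefore ends with $\xi_i<-\alpha$.

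For the side $\xi_i=\beta$, let $\varepsilon\to0$ with the other parameters fixed. The probe's fast equation is

$$
\varepsilon\dot u=f(u)-\gamma u-(w-\gamma\bar u).
$$

By (11), group $i$ lies on a stable branch of this equation. While the probe shares that branch, $u-u_i$ is a bounded negative multiple of $\xi_i$. By (13), $\xi_i$ then keeps its sign and $|\xi_i|$ decreases.

At the fold, $\det H=0$ gives $u_i=-1+O(\gamma)$. The local minimum of $f(u)-\gamma u$ is also attained at $-1+O(\gamma)$. Thus $w-\gamma\bar u$ exceeds the minimum value by at most $D\beta+O(\gamma^2)$. The group's jump increases $\bar u$ by $3m_i+o(1)>1$, which lowers $w-\gamma\bar u$ by more than $\gamma$. The probe's left branch disappears, so it jumps with the group. It ends with $\xi_i>0>-\beta$. This proves (R).

*The fall.* After the group's downward jump, write $W=f(-1-y)$. Then

$$
u_i=-1-y+o(1),\qquad \dot y=-\frac1{2+y}+o(1),
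$$

and $y$ decreases from $1+o(1)$ to $1/5$.

If $u\ge-1+y$ for as long as $y\ge1/4$, then $\xi_i$ gains at least

$$
\int_{1/4}^12y(2+y)\,dy-o(1)=\frac{81}{32}-o(1).
$$

By (14), it ends above $81/32-\alpha-o(1)>5/2$.

Otherwise $u<-1+y$ at a time when $y\ge1/4$. Since

$$
f(-1+y)-f(-1-y)=-\tfrac23y^3\le-\tfrac1{96},
$$

the probe is then below the middle branch by a fixed margin. It drops to the left branch and ends within $o(1)$ of both groups. This proves property 2.

On the side $\xi_i=-\alpha$, we have $w_i-w\ge D\alpha/2\gg\gamma$ up to the group's jump, and $w$ decreases afterwards. The probe remains on the right branch and ends with $\xi_i>5/2$. On the side $\xi_i=-\beta$, the threshold argument above applies at the right fold. The probe jumps down with the group and ends with $\xi_i<0<\beta$. This proves (F).

*Silent stages.* A probe with $\xi_j>0$ is farther from the left fold than the silent group. As $\varepsilon\to0$, it stays on the left branch with $|u-u_j|=o(1)$. By (13), its offset decreases strictly, but only by $o(1)$. This proves (S). On $\Sigma^-$ the two groups are within $o(1)$ of each other, which allows the stated change of target. ∎

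At the start of a cycle, assign the symbols 1 and 2 to the disjoint windows

$$
B_1=[1;\beta,3\alpha],\qquad B_2=[2;\beta,\alpha].
$$

Lemma 3 connects them in all four ways. The table lists the window on $\Sigma^-$ after each event. An asterisk marks an event in which the probe fires, using (R) and then (F). Every other event uses (S) twice.

| Transition | $G_2$ fires | $G_1$ fires | $G_1$ fires again | Spikes |
|---|---|---|---|---|
| $1\to1$ | $[1;\beta,\alpha]$ | $[1;\beta,\alpha]^*$ | $B_1^*$ | 2 |
| $1\to2$ | $[1;\beta,\alpha]$ | $[2;\beta,3\alpha]^*$ | $B_2$ | 1 |
| $2\to2$ | $[2;\beta,5\alpha]^*$ | $[2;\beta,3\alpha]$ | $B_2$ | 1 |
| $2\to1$ | $(Z^2_8)^*$ | $Z^2_6$ | $B_1$ | 1 |

In the second row, the starred window has $\xi_1=\xi_2+\ell/2+o(1)<5/2$, so (F) applies. In the fourth row, (F) applies because $\ell/2+8\alpha<5/2$. At the end of that row, $x=-\ell/2+o(1)$, so the strip of $B_1$ lies inside that of $Z^2_4$. The last column follows from the counting rule.

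### B. Independent itineraries and extensivity

*Proof of Theorem 2.* Along (12), the function $\mathcal V=\varepsilon u^2/2+w^2/(2D)$ satisfies

$$
\dot{\mathcal V}=uf(u)+\gamma u(\bar u-u)+\frac wD\big(a+(1-D)\bar u+\gamma W\big)-\frac\gamma Dw^2 .
$$

This tends to $-\infty$ as $|(u,w)|\to\infty$, uniformly in time. Fix a sublevel set of $\mathcal V$ that contains all the windows and on whose boundary $\dot{\mathcal V}\le-1$.

Choose the radius $\varrho$ of Sec. II C small, and then $\eta$ and the parameter neighborhood small. Suppose the bulk lies in its ball and all interface units lie in the sublevel set. By (8), the bulk obeys a small perturbation of the reference equations. Each interface unit obeys a small perturbation of (12), whatever the other interface units do. The crossing times are also uniformly close to those of $\Gamma$.

Consequently, the bulk balls still map into one another, the sublevel set remains trapping, and the finitely many relations in the table persist. All bounds are independent of $N$. This proves (a).

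For (b), first take an itinerary that is periodic in $n$. The table prescribes a window for every $k\in J$ at every crossing $t$. Give this window affine coordinates $(s,\nu)\in[-1,1]^2$, with $s$ along $\xi$ and $\nu$ along $u$.

Consider all periodic families consisting of a bulk state $z_t$ in its ball and points $(s_{k,t},\nu_{k,t})$ in their windows. They form a compact convex set. Let primes denote the coordinates of the image at the next crossing under (1). Define a continuous self-map of this set by

$$
z_{t+1}\leftarrow z_t',\qquad
\nu_{k,t+1}\leftarrow[\nu'_{k,t}],\qquad
s_{k,t}\leftarrow\big[s_{k,t}\mp(s'_{k,t}-s_{k,t+1})\big].
$$

Here $[\,\cdot\,]$ truncates to $[-1,1]$. The upper sign is used when the side $s=1$ is sent to $s'>1$, and the lower sign otherwise.

Brouwer's theorem gives a fixed point. Property 1 excludes $s_{k,t}=\pm1$, since the map would move such a value. Hence the last truncation is inactive and $s'_{k,t}=s_{k,t+1}$. Property 2 then gives $|\nu'_{k,t}|<1$, so $\nu'_{k,t}=\nu_{k,t+1}$. The fixed point is therefore a periodic solution of (1) with the prescribed itinerary.

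Periodic itineraries are dense, so compactness yields all the others. The orbits that follow the table form a compact invariant set $\Omega$. Since $B_1$ and $B_2$ are disjoint, the itinerary depends continuously on the orbit. The density of cycles with $\sigma_{k,n}=\sigma_{k,n+1}=1$ can be any number in $[0,1]$, independently for each $k$. This proves (b).

For (c), the semiconjugacy gives topological entropy at least $|J|\ln2$. The variational principle provides an ergodic measure on $\Omega$ with entropy at least $|J|/2$. Return times are bounded by some $T$ independent of $N$. Abramov's formula and Ruelle's inequality [16] then give, for the flow,

$$
\sum_{\lambda_i>0}\lambda_i\ \ge\ h\ \ge\ \frac{|J|}{2T}.
$$

Each exponent is bounded by the maximum norm of the Jacobian, and hence by a constant $C$ independent of $N$. At least $|J|/(2TC)$ exponents are therefore positive. Since there are $2N$ exponents in all, $\lambda_{\max}\ge|J|/(4TN)$. ∎

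## IV. Summary and discussion

We have proved that patched patterns are permanent, exponentially stable states of the excitable FitzHugh–Nagumo ring, uniformly in system size and in the continuum limit. The ratio two observed in Ref. [8] belongs to a family containing every rational ratio in $(1,\rho_*)$. To leading order, the patch sizes determine the ratio through

$$
\omega_1S(m)=\omega_2S(1-m),
$$

where $\omega_i$ is the spiking frequency of $G_i$. At $\rho_*$ the smaller group has weight $1/3$ and ceases to cross the right fold transversally, so the construction ends there. Since only (3) is needed, Theorem 1 also gives stable spatially scattered frequency clusters, akin to the solitary states of Ref. [7].

For ratio two, interface units can switch between the patches in any order, independently of one another, while the patches remain locked. This yields arbitrary intermediate frequency profiles, extensive entropy and a positive fraction of positive Lyapunov exponents.

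These results do not verify the particular solutions computed in Ref. [8]. Our parameters are asymptotic, the direct coupling is weakly attractive, and the competition comes from the cross terms. Our local mean fields are nearly uniform. Moreover, the faster patches form the majority here, whereas they form the minority there.

The chaotic set $\Omega$ lies in a trapping region, but we have not shown that it attracts a set of positive volume. We have also bounded $\lambda_{\max}$ on both sides without proving that it converges. These two questions remain open, as do proofs of the torus breakup and the lateral diffusion seen in the simulations.

## Data availability

The work is analytical, and no data were generated.
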